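\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ind}{\operatorname{Index}}
\newcommand{\Real}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{Homeomorphisms of the sphere with two fixed points\\
A short proof of Le Roux's theorem on croissants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an orientation preserving homeomorphism of the sphere with exactly
two fixed points, one of which has index $1-p<1$. F.~Le Roux proved that it
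has $p$ attracting and $p$ repelling croissants, of prescribed dynamical
types, which alternate around the fixed points. This is the global theorem
behind his topological versions of the Leau--Fatou flower theorem and of the
stable manifold theorem. We give a short proof of it. The only dynamical
input is Franks' lemma, which is used once, to define a Lyapunov function on
an arbitrary tiling by small discs.
\end{abstract}

\paragraph{Keywords} Homeomorphism, sphere, fixed point index, petal, free arc.
\paragraph{AMS classification} 37E30, 37C25.

\section{Introduction}

\subsection{Context}
The index of a simple singularity of a planar flow can be read from its
hyperbolic and elliptic sectors. A homeomorphism comes with no such picture.
Le Roux \cite{LR04} showed that the index of an isolated fixed point
nevertheless constrains the dynamics: an index greater than $1$ forces
attracting and repelling petals, and an index less than $1$ forces stable and
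unstable branches. He derived both facts from one theorem about
homeomorphisms of the sphere with two fixed points, the main theorem of his
memoir.

\subsection{The problem}
The original proof needs a good deal of machinery. It constructs a brick
decomposition whose bricks are both compact and maximal among free unions,
and attaches a Brouwer line to each brick. It develops a partial index
between Brouwer lines, with a version of Franks' lemma for that index. It
then builds a canonical lift to the universal cover, and studies limits of
Brouwer lines inside minimal croissants. We ask how much of this the theorem
requires.

\subsection{Result}
We prove the main theorem of \cite{LR04} in full (Theorem~\ref{t.main} below)
from Franks' lemma and elementary plane topology. We use no maximal
decomposition, no chain version of the index computation, and no form of the
plane translation theorem. No result of \cite{LR04} is assumed.

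\subsection{Strategy and tools}
Remove the two fixed points and tile the resulting annulus by small bricks.
Franks' lemma gives a function on the bricks that decreases along the
dynamics. Its level sets are \emph{free}, that is, disjoint from their images.
The proof then has three steps.
\begin{enumerate}
\item In a strip, some level set either crosses from side to side or runs from
end to end. So a maximal family of free lines joining the fixed points cuts
the annulus into strips, each of which is crossed by a single free arc.
\item In an attracting strip, take a minimal attractor joining the fixed
points. Its proper sublevel sets cannot join them, and so they give petals.
These petals exhaust a croissant.
\item Along a free arc crossing a strip, the displacement vector makes at most
a half-turn. Counting the half-turns selects the required croissants.
\end{enumerate}

\subsection{Antecedents}
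Free brick decompositions come from Flucher \cite{Fl}, Le Calvez and Sauzet
\cite{LCS}, and Sauzet \cite{Sa}. The passage from open discs to closed bricks
in Lemma~\ref{l.lyap} is an argument of Guillou and Le Roux \cite{LR04}.
Ordering the bricks totally, and looking at the boundaries of the cuts, is an
idea of Le Calvez \cite{LC04}; see \cite{LC21} for an account, including the
distinction between free and invariant components of an attractor. Theorems
producing either a free closed curve or a line joining the ends of an annulus
are due to Guillou \cite{Gu} and Sauzet \cite{Sa}.

From \cite{LR04} we borrow the general plan of cutting into strips, the
half-turn computation along a free arc, and the ideas of passing to a minimal
object and of contradicting its minimality with a free half-line. Le Roux
later used loops made of free arcs to refine the index \cite{LR10}, again with
the help of brick decompositions and Brouwer lines. Fixed points can also be
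studied through transverse foliations \cite{LR13}, at the cost of the deep
theorem of \cite{LC05}.

What we add is the level set alternative of Section~\ref{s.cut}, which
produces the first line and all the crossing arcs by one argument, and the use
of minimal \emph{unfilled} attractors in Section~\ref{s.trap}. These two
changes make the rest of the machinery unnecessary.

\subsection{Plan of the text}
Part~\ref{p.one} states the theorem and constructs the Lyapunov function.
Part~\ref{p.two} states three propositions, deduces the theorem from them, and
proves them. Part~\ref{p.three} records two by-products. The appendix collects
the plane topology.

\part{Statement and preliminary results}\label{p.one}

\section{Definitions, statement}

\textbf{Throughout the text, $h$ is an orientation preserving homeomorphism of
$\Sph$ whose only fixed points are $N$ and $S$, and $\Ind(h,N)=1-p$ with
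$p\geq 1$.}

\subsection{Definitions}

\begin{defi}
Let $D\subset\Sph$ be a closed topological disc such that
$h(D)\subset\Int D\cup\{N,S\}$. It is an \emph{attracting croissant} if
$N,S\in\partial D$. It is an \emph{attracting petal based at $S$} if
$S\in\partial D$ and $N\notin D$. Petals based at $N$ are defined
symmetrically. \emph{Repelling} means attracting for $h^{-1}$.
\end{defi}

\begin{defi}
An attracting croissant $C$ has \emph{North--South dynamics} if, for each
neighbourhood $V$ of $N$, it contains an attracting petal $P$ based at $S$
with $C\setminus P\subset V$. Exchanging $N$ and $S$ defines
\emph{South--North dynamics}. A repelling croissant has South--North
(respectively North--South) dynamics if it has North--South (respectively
South--North) dynamics for $h^{-1}$.
\end{defi}

\subsection{Statement of the theorem}

\begin{theo}[Le Roux]\label{t.main}
The homeomorphism $h$ has $p$ attracting croissants with North--South dynamics
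and $p$ repelling croissants with South--North dynamics, such that any two of
these $2p$ croissants meet only at $N$ and $S$, and the two kinds alternate in
the cyclic order around $N$ and $S$.
\end{theo}

\subsection{Vocabulary}
We work in the annulus $\A=\Sph\setminus\{N,S\}$, drawn with $N$ at the top,
and we remove the points $N$ and $S$ from croissants and petals. A set $E$ is
\emph{free} if $h(E)\cap E=\emptyset$.

A \emph{meridian} is a properly embedded line of $\A$ going from $S$ to $N$.
A finite non-empty family of disjoint meridians cuts $\A$ into closed
\emph{strips}, each homeomorphic to $[0,1]\times\R$. If there is only one
meridian, the strip is $\A$ cut open along it, and a subset of the strip is
called free when its image in $\A$ is free. A strip $C$ bounded by two distinct
meridians is \emph{attracting} if $h(C)\subset\Int C$, and \emph{repelling} if
$h^{-1}(C)\subset\Int C$. It cannot be both.

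A \emph{transversal} of a strip is an arc that joins its two sides and
otherwise lies in its interior. A \emph{transversal of $\A$} is a simple closed
curve separating $N$ from $S$.

\section{Brouwer theory and bricks}

\subsection{Two consequences of the index hypothesis}

\begin{theo}[Franks {\cite[Proposition 1.3]{Fr}}]\label{t.franks}
Let $f$ be an orientation preserving homeomorphism of the plane. Suppose there
are pairwise disjoint open discs $U_i$ ($i\in\Z/k\Z$, $k\geq1$), each disjoint
from its image, and integers $n_i\geq1$ with
$f^{n_i}(U_i)\cap U_{i+1}\neq\emptyset$ for all $i$. Then some simple closed
curve containing no fixed point has index $1$ for $f$.
\end{theo}

In the plane $\Sph\setminus\{S\}$, a simple closed curve avoiding $N$ has
index $0$ or $1-p$ for $h$. So $h$ admits no such family of discs.

\begin{claim}\label{c.circle}
No transversal of $\A$ is free.
\end{claim}

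\begin{proof}
Otherwise, identify $\Sph\setminus\{S\}$ with $\C$ so that $N=0$ and the free
transversal is the unit circle. On this circle, either $|h(z)|<1$ everywhere or
$|h(z)|>1$ everywhere. The loop $h(z)-z$ is then homotopic in
$\C\setminus\{0\}$ to $-z$ or to $h(z)$. In both cases $\Ind(h,N)=1$, a
contradiction.
\end{proof}

\subsection{A Lyapunov function}

\begin{defi}
A \emph{brick decomposition} is a locally finite tiling of $\A$ by free closed
discs, the \emph{bricks}, whose boundaries form a graph, the \emph{skeleton},
with all vertices of degree three.
\end{defi}

To obtain one, cut the cylinder $\A$ into thin horizontal rows, and cut each
row into small rectangles, staggering the joints of adjacent rows. \textbf{We
fix any brick decomposition.} Because the vertices have degree three, two
bricks containing a point share an edge through that point, and every union of
bricks is a surface with boundary, closed in $\A$. We write $B\to B'$ when
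$h(B)$ meets $B'$.

\begin{lemm}\label{l.lyap}
There is an injective real function $\varphi$ on the set of bricks such that
$B\to B'$ implies $\varphi(B')<\varphi(B)$.
\end{lemm}

\begin{proof}
We first show that the relation $\to$ has no cycle. Suppose it has one, and
take a shortest cycle $(B_i)_{i\in\Z/k\Z}$. Its bricks are distinct, and the
only arrows between them are $B_i\to B_{i+1}$. Choose $x_i\in B_i$ with
$h(x_i)\in B_{i+1}$. Neither $x_i$ nor $h(x_{i-1})$ lies in a brick $B_j$ with
$j\neq i$, since this would give an arrow $B_j\to B_{i+1}$ or
$B_{i-1}\to B_j$. Join $h(x_{i-1})$ to $x_i$ by an arc, possibly reduced to a
point, which lies in $\Int B_i$ except for its endpoints. These $k$ arcs are
free and pairwise disjoint. Thin disc neighbourhoods of them contradict
Theorem~\ref{t.franks}.

Now number all the bricks by the positive integers. Let $\varphi(B)$ be the sum
of $3^{-i}$ over the numbers $i$ of the bricks that can be reached from $B$ by
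zero or more arrows. As there is no cycle, distinct bricks give distinct sets
of numbers, hence distinct sums, and the set decreases strictly along each
arrow.
\end{proof}

\part{Proof of the theorem}\label{p.two}

\emph{Sections~\ref{s.cut}, \ref{s.trap} and~\ref{s.turn} do not depend on one
another.}

\section{Statements of the propositions}

\begin{defi}
A \emph{cutting} is a finite non-empty family of disjoint free meridians,
together with a free transversal in each of its strips. A strip of a cutting,
with transversal $\sigma$, is \emph{descending} if either it is attracting and
$h(\sigma)$ lies below $\sigma$, or it is repelling and $h^{-1}(\sigma)$ lies
below $\sigma$. Here ``below'' means in the part of the strip between $\sigma$
and $S$.
\end{defi}

\begin{prop}\label{p.cut}
There is a cutting whose meridians lie in the skeleton.
\end{prop}

\begin{prop}\label{p.trap}
An attracting strip that is a union of bricks contains an attracting croissant
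with North--South or South--North dynamics. The same holds with ``repelling''
in place of ``attracting''.
\end{prop}

\begin{prop}\label{p.turn}
Every cutting has $2p$ descending strips which, in their cyclic order, are
alternately attracting and repelling.
\end{prop}

\section{Proof of the theorem from the propositions}\label{s.proof}

Start with the cutting of Proposition~\ref{p.cut}. In each attracting strip,
take the croissant given by Proposition~\ref{p.trap} and replace it by its
image under $h$. It keeps its dynamical type, and now lies in the interior of
the strip. Do the same in each repelling strip, using $h^{-1}$. Call the
resulting croissants the \emph{cores}. They are pairwise disjoint in $\A$.

Add the sides of the cores, which are free, to the family of meridians. Each
attracting or repelling strip is now divided into a core and two margins. A
margin is neither attracting nor repelling, because $h$ moves one of its sides
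out of it and $h^{-1}$ moves the other side out of it. So the cores are the
only attracting or repelling strips of the new family.

We now choose free transversals. An undivided strip keeps its transversal, and
a margin receives a subarc of the old one. Let $C$ be an attracting core with
North--South dynamics. It contains an attracting petal $P$, based at $S$, that
covers all of $C$ near $S$. Then $\partial P$ meets both sides of $C$, and so
contains a transversal $\sigma$ of $C$. The set $\Int P$ is connected, avoids
$\sigma$ and accumulates on $S$, so it lies below $\sigma$. Since
$h(\sigma)\subset\Int P$, the arc $\sigma$ is free and $h(\sigma)$ lies below
it. For an attracting core with South--North dynamics, the same construction
gives a free transversal whose image lies above it. Repelling cores are treated
by using $h^{-1}$.

We have obtained a cutting in which every descending strip is an attracting
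core with North--South dynamics or a repelling core with South--North dynamics.
Proposition~\ref{p.turn} now gives the theorem. \qed

\section{Construction of a cutting (Proposition~\ref{p.cut})}\label{s.cut}

Consider families of disjoint free meridians contained in the skeleton. The
size of such a family is at most the number of edges meeting a fixed
transversal of $\A$. Take a family of maximal size. Let $X$ be one of its
strips, or $X=\A$ if the family is empty. \textbf{We show that $X$ has a free
transversal.} By Claim~\ref{c.circle} the family is then non-empty, and the
proposition follows.

Since bricks are free, we may assume that no brick contains a transversal of
$X$. Call an edge of $X$ \emph{inner} if it is not contained in a side of $X$.
For $c\in\R$, let $G_c$ be the union of the inner edges whose two bricks can be
named $B,B'$ so that
\[
\varphi(B)\leq c\leq\varphi(B').
\]
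\emph{The set $G_c$ is free.} Indeed, a point $z\in G_c$ lies in a brick with
$\varphi\leq c$, so every brick containing $h(z)$ has $\varphi<c$. On the other
hand, every point of $G_c$ lies in a brick with $\varphi\geq c$.

For a transversal $\gamma$, let $I(\gamma)$ be the smallest interval containing
the values of $\varphi$ on the finitely many bricks of $X$ that meet $\gamma$.
It is compact.

\paragraph{First case: two intervals $I(\gamma)$, $I(\gamma')$ are disjoint.}
Choose $c$ strictly between them and not a value of $\varphi$. Then $G_c$ is the
frontier in $X$ of the union of the bricks with $\varphi<c$. It is a
one-dimensional manifold, with its endpoints on the sides of $X$, and it
separates $\gamma$ from $\gamma'$. Its part between $\gamma$ and $\gamma'$
consists of finitely many arcs and circles, and a generic path from $\gamma$ to
$\gamma'$ crosses this part an odd number of times. Hence one of these
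components separates $\gamma$ from $\gamma'$. That component is a transversal,
and it is free.

\paragraph{Second case: any two of the intervals meet.}
Then some number $c$ belongs to all of them, for instance the supremum of their
left endpoints. Let $\gamma$ be any transversal. It meets at least two bricks,
and $c\in I(\gamma)$. So the bricks that it meets can be split into two
non-empty classes, with $\varphi\leq c$ on the first and $\varphi\geq c$ on the
second. As $\gamma$ is connected, one of its points lies in a brick of each
class, and hence in $G_c$.

Thus $G_c$ meets every transversal. By Lemma~\ref{l.hex} of the appendix, it
contains a meridian. This meridian avoids the sides of $X$, because a point of
a side lies on at most one inner edge. It is free and lies in the skeleton,
which contradicts the maximality of the family. So the second case does not
occur. \qed

\section{Study of attracting strips (Proposition~\ref{p.trap})}\label{s.trap}

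Let $C$ be an attracting strip that is a union of bricks. This section uses the
index hypothesis only through Lemma~\ref{l.lyap}. We may therefore exchange $N$
and $S$, and the repelling case follows by using $h^{-1}$ and $-\varphi$.

We draw $C$ as $[0,1]\times\R$ in the plane, with $N$ at the top, and call the
second coordinate $y$ the \emph{height}. As $h$ preserves the orientation and
fixes $N$ and $S$, we have:
\begin{itemize}
\item[(O)] if $\lambda$ is a meridian in $C$, then $h$ sends the points of $C$
on the right of $\lambda$ to the right of $h(\lambda)$, and likewise for the
left.
\end{itemize}

\subsection{Traps and their fillings}

We identify a set of bricks with its union. A set $E$ of bricks of $C$ is
\emph{stable} if $B\in E$ and $B\to B'$ imply $B'\in E$. Equivalently,
$h(E)\subset\Int E$. A \emph{trap} is a non-empty connected stable set. A
component of a stable set is a trap as soon as it meets its own image. A trap
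has infinitely many bricks, since $\varphi$ has no minimum on it; so it
accumulates on at least one of the ends $N$, $S$.

For a trap $T$, let $O$ be the component of $\A\setminus T$ that contains
$\A\setminus C$, and put $\widehat T=\A\setminus O$. The components of
$\widehat T\setminus T$ are the \emph{holes} of $T$.

\begin{claim}\label{c.fill}
If $T$ accumulates on both ends, then $\widehat T$ is an attracting croissant
whose sides lie in $T$. If $T$ accumulates only on $S$, then $\widehat T$ is an
attracting petal based at $S$. Each hole is bounded by a single component of
$\partial T$.
\end{claim}

\begin{proof}
The set $h^{-1}(\overline O)$ is connected, avoids $T$ and meets
$\A\setminus C$. So it lies in $O$, which means that
$h(\widehat T)\subset\Int\widehat T$.

In our planar picture, each component of $\partial T$ is a circle or a properly
embedded line. It separates the plane, and the connected set $T$ lies on one
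side of it. Hence each component of $\R^2\setminus T$ is bounded by a single
component of $\partial T$. If $T$ accumulates on both ends, the two half-planes
outside $C$ lie in different components, bounded by two disjoint meridians, and
$\widehat T$ is the strip between these. If $T$ accumulates only on $S$, the
half-planes lie in the same component, bounded by a line with both ends at $S$.
This line bounds $\widehat T$.
\end{proof}

\subsection{A minimal trap}

\begin{claim}\label{c.min}
There is a trap $A$ that accumulates on both ends, and such that no smaller
trap does.
\end{claim}

\begin{proof}
Consider the stable sets that meet every transversal of $C$; one of them is
$C$. A transversal meets finitely many bricks, so the bricks common to a totally
ordered family of such sets form another one. By Zorn's lemma there is a
minimal one, $A$.

By Lemma~\ref{l.hex}, some components of $A$ contain meridians. They are finite
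in number, since they all meet a fixed transversal, and they are ordered from
left to right. The map $h$ sends each of them into one of them, and by (O) it
does so in a non-decreasing way. So one of them is sent into itself. This
component is a trap meeting every transversal, hence equals $A$. Finally, any
trap accumulating on both ends meets every transversal, so it cannot be smaller
than $A$.
\end{proof}

\textbf{We show that the croissant $\widehat A$ has North--South or
South--North dynamics.}

\subsection{Sublevel sets of the minimal trap}

\begin{claim}\label{c.exh}
After exchanging $N$ and $S$ if necessary, the following holds. For every
$t\in\R$ there is a trap $T_t\subset A$, bounded above, that contains all the
bricks of $A$ meeting $\{y\leq t\}$.
\end{claim}

\begin{proof}
Write $A$ as an increasing union of finite connected sets of bricks $K_n$, with
$h(K_1)\cap K_1\neq\emptyset$. Let $c_n$ be the maximum of $\varphi$ on $K_n$.
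The bricks of $A$ with $\varphi<c_n$ form a stable set, which contains
$h(K_n)$. Let $E_n$ be its component containing $h(K_n)$. It is a trap, because
$h(K_n)$ meets $h^2(K_n)$. It omits a brick of $K_n$, so by minimality it
accumulates on only one end. The sets $E_n$ increase, so this end does not
depend on $n$; we may assume that it is $S$. Then $K_n\cup E_n$ is a trap
bounded above.

Let $Y$ be the set of bricks of $A$ meeting $\{y\leq t\}$. Since $h$ fixes $S$,
all but finitely many bricks $B$ of $Y$ satisfy $h(B)\subset\{y<t\}$, and for
these $B\to B'$ implies $B'\in Y$. Choose $n$ so that $K_n$ contains the
exceptional bricks, and also the bricks of $A$ meeting $\{y=t\}$. Every
component of $Y$ contains one of the latter, because $A$ is connected and
unbounded above. So $T_t=Y\cup K_n\cup E_n$ is connected, stable and bounded
above.
\end{proof}

\subsection{Holes of the minimal trap}

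\begin{claim}\label{c.hole}
Every hole of $A$ is bounded above.
\end{claim}

\begin{proof}
Otherwise the boundary of some hole contains a half-line $\rho$ tending to $N$.
It is free, since $\rho\subset\partial A$. Extend it to a meridian $\lambda$ in
$\Int\widehat A$. The set $\lambda\cap h(\lambda)$ is bounded above, so near $N$
the meridian $h(\lambda)$ stays on one side of $\lambda$, say the right.

Let $R$ be the part of $C$ strictly on the right of $\lambda$. The part of the
strip $C\setminus R$ above a high transversal is connected, avoids
$h(\lambda)$, and meets the left side of $C$. So it lies on the left of
$h(\lambda)$. By (O), we can therefore choose $t$ such that, above height $t$,
the meridian $\lambda$ coincides with $\rho$ and every point of $R\cup\lambda$
is mapped into $R$.

Let $A'$ consist of $T_t$ and of the bricks of $A$ contained in
$R\cup\lambda$. A brick of $A$ that is not in $T_t$ lies above height $t$, where
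$\lambda$ runs in the skeleton; so if it meets $R$, it is contained in
$R\cup\lambda$. Thus $A'$ contains every brick of $A$ that meets $R$. It follows
that $A'$ is stable and contains the right side of $\widehat A$. The component
of $A'$ containing $T_t$ is then a trap that accumulates on both ends. But it
misses the high points of the left side of $\widehat A$, which belong to $A$.
This contradicts the minimality of $A$.
\end{proof}

\subsection{End of the proof}
Fix $t$. Only finitely many holes of $A$ meet the segment $\{y=t\}$. By
Claim~\ref{c.hole}, there is $s>t$ such that all the holes meeting
$\{y\leq t\}$ lie below height $s$. Their boundaries lie in $T_s$, so they are
also holes of $T_s$. Hence
\[
\widehat A\cap\{y\leq t\}\ \subset\ \widehat{T_s}\ \subset\ \widehat A .
\]
By Claim~\ref{c.fill}, $\widehat{T_s}$ is an attracting petal based at $S$. As
$t$ is arbitrary, $\widehat A$ has North--South dynamics. If $N$ and $S$ were
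exchanged in Claim~\ref{c.exh}, it has South--North dynamics. \qed

\section{Counting half-turns (Proposition~\ref{p.turn})}\label{s.turn}

\subsection{Choice of a lift}
Consider a cutting with $n$ meridians. Identify $\Sph\setminus\{S\}$ with $\C$
so that $N=0$, and use the covering $w\mapsto z=e^{2\pi i w}$ of $\A$. In the
$w$-plane, $N$ is at the top. By Lemma~\ref{l.straight} of the appendix, we may
assume that the meridians lift to vertical lines $\Delta_j$ ($j\in\Z$), numbered
from left to right, with $\Delta_{j+n}=\Delta_j+1$. We may also assume that, in
the strip $C_j$ between $\Delta_{j-1}$ and $\Delta_j$, the lifted transversal is
a straight segment $\sigma_j$.

Let $H$ be a lift of $h$; it commutes with $w\mapsto w+1$. The displacement
$\delta(w)=H(w)-w$ is $1$-periodic and never takes an integer value. Let $d_k$
be the winding number of the loop $\delta|_{[0,1]}$ around the integer $k$. We
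have $h(z)-z=z\,(e^{2\pi i\delta(w)}-1)$. The argument principle, applied to the
function $e^{2\pi i\zeta}-1$, gives
\begin{equation}\label{e.index}
\Ind(h,N)=1+\sum_{k\in\Z}d_k .
\end{equation}
So some $d_k$ is not zero. \textbf{Replacing $H$ by $H-k$, we assume that
$d_0\neq0$.}

Let $\theta:\C\to\R$ be a continuous argument of $\delta$. The line $\Delta_j$
is disjoint from its image, so $\Real\delta$ does not vanish on it, and there is
an integer $m_j$ such that
\[
|\theta-m_j\pi|<\pi/2\quad\text{on }\Delta_j .
\]
We have $m_{j+n}=m_j+2d_0$.

If $m_j$ is even, $H(\Delta_j)$ lies on the right of $\Delta_j$, and we say that
$\Delta_j$ \emph{moves right}. In that case $H$ maps the closed right half-plane
of $\Delta_j$ into its interior. Indeed, the closed left half-plane is connected
and avoids $H(\Delta_j)$; it meets the image of the open left half-plane, since
$H(w-k)=H(w)-k$ for all integers $k$; so it is contained in that image. If $m_j$
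is odd, $\Delta_j$ \emph{moves left}, and the symmetric statement holds.

\subsection{The jump across a strip}

\begin{claim}\label{c.jump}
If $\Delta_{j-1}$ and $\Delta_j$ move in the same direction, then
$m_j=m_{j-1}$. Otherwise, $C_j$ covers a strip that is attracting if $m_{j-1}$
is even and repelling if $m_{j-1}$ is odd. In that case $m_j-m_{j-1}$ equals
$-1$ if the strip is descending, and $+1$ if it is not.
\end{claim}

\begin{proof}
The displacement of $H^{-1}$ is $-\delta\circ H^{-1}$, with argument
$\pi+\theta\circ H^{-1}$. Moreover, $\Real\delta$ does not vanish on the closed
region between $\Delta_j$ and $H^{-1}(\Delta_j)$, since a point of this region
and its image lie in opposite closed half-planes of $\Delta_j$, and not both on
$\Delta_j$. So passing from $H$ to $H^{-1}$ adds $1$ to every $m_j$. We may
therefore assume that $\Delta_{j-1}$ moves right, and then that $m_{j-1}=0$. Let
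$\alpha\in(-\pi/2,\pi/2)$ be the angle of $\sigma_j$ with the horizontal.

Suppose that $\Delta_j$ moves right. For $w\in\sigma_j$, the point $H(w)$ is on
the right of $\Delta_{j-1}$ and is not on $\sigma_j$. So $\delta(w)$ never has
direction $\alpha+\pi$, and $\theta$ stays in $(\alpha-\pi,\alpha+\pi)$ along
$\sigma_j$. Since $m_j$ is even, $m_j=0$.

Suppose that $\Delta_j$ moves left. Then $H(C_j)\subset\Int C_j$. The sides of
$C_j$ move in opposite directions, so they cover distinct meridians, and $C_j$
covers an attracting strip. The arc $H(\sigma_j)$ lies in $C_j$, entirely below
or entirely above $\sigma_j$. Along $\sigma_j$, the function $\theta$ therefore
stays in $(\alpha-\pi,\alpha)$ in the first case, and in $(\alpha,\alpha+\pi)$
in the second. Since $m_j$ is odd, it equals $-1$ or $+1$ respectively.
\end{proof}

\subsection{The count}
Since $d_0\neq0$, the sequence $(m_j)$ is not constant. By Claim~\ref{c.jump},
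some lines move right and others move left, and by periodicity each kind occurs
in every half-open interval of abscissas of length $1$. Given $w$, take a line
that moves right, with abscissa in $(\Real w-1,\Real w]$. Then $H(w)$ is on the
right of this line, so $\Real\delta(w)>-1$. Symmetrically, $\Real\delta(w)<1$.
Hence $d_k=0$ for all $k\neq0$, and \eqref{e.index} gives $d_0=-p$.

Thus $m_j$ goes from $m_0$ to $m_n=m_0-2p$ by steps of $0$ or $\pm1$. For
$r=1,\dots,2p$, let $j_r$ be the first positive index with $m_{j_r}=m_0-r$. Then
\[
1\leq j_1<\dots<j_{2p}\leq n
\qquad\text{and}\qquad
m_{j_r-1}=m_0-r+1 .
\]
By Claim~\ref{c.jump}, the strips covered by $C_{j_1},\dots,C_{j_{2p}}$ are
descending, and they are attracting or repelling according to the parity of
$m_0-r+1$. As $2p$ is even, they alternate cyclically. \qed

\part{By-products}\label{p.three}

\section{Croissants made of bricks}
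The decomposition was arbitrary, and the croissants $\widehat A$ and petals
$\widehat{T_s}$ are unions of its bricks. Undoing the replacement by images in
Section~\ref{s.proof}, we get $2p$ alternating croissants of the required types,
with disjoint interiors, which are unions of bricks together with their petals.
This is the form in which the last part of \cite{LR04} uses the theorem to prove
the flower theorem; the stable and unstable branches are obtained there from
Theorem~\ref{t.main} as stated. We do not reproduce these two deductions.

\section{Indices of the iterates}
Because every strip is crossed by a single free arc, we also recover at once a
theorem of M.~Brown \cite{Br}, in the present global setting.

\begin{coro}
For every $k\geq1$, the only fixed points of $h^k$ are $N$ and $S$, and
$\Ind(h^k,N)=1-p$.
\end{coro}

\begin{proof}
The first assertion follows from Lemma~\ref{l.lyap}. Take the final cutting of
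Section~\ref{s.proof} and the lift $H$ of Section~\ref{s.turn}. Each line
$\Delta_j$ moves in the same direction under $H^k$ as under $H$. Each
transversal is free for $h^k$, by Theorem~\ref{t.franks} applied to one thin
disc around it. In each core, $h^{\pm k}$ maps the transversal into the same
petal as $h^{\pm1}$ does. So Claim~\ref{c.jump} gives the same jumps for $H^k$
as for $H$. The displacement of $H^k$ therefore winds $-p$ times around $0$ and,
as before, does not wind around the other integers. Formula~\eqref{e.index}
concludes the proof.
\end{proof}

\appendix
\part*{Appendix}
\section{Two facts of plane topology}

The first fact is the principle of the game of Hex (see \cite{Ga}), in a
non-compact setting.

\begin{lemm}\label{l.hex}
Let $X$ be $\A$ or a strip made of bricks, and let $F\subset X$ be a union of
edges and bricks. If $F$ meets every transversal of $X$, then it contains a
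meridian.
\end{lemm}

\begin{proof}
Fix a transversal $\gamma$; it meets finitely many components of $F$. If one of
them accumulates on both ends, it contains a half-line tending to each end, by
K\"onig's lemma, and hence a meridian.

Otherwise there are transversals $\gamma_+$ above $\gamma$ and $\gamma_-$ below
$\gamma$ such that no component of $F$ meets both. In the compact region between
them, consider the union of $\gamma_+$ and of the pieces of $F$ attached to it.
This compact set avoids $\gamma_-$ and the other pieces of $F$. The frontier of
a thin neighbourhood of it separates $\gamma_+$ from $\gamma_-$, and so contains
a transversal that avoids $F$. This is a contradiction.
\end{proof}

The second fact follows from the Schoenflies theorem: a homeomorphism between
two Jordan curves of the sphere extends to the closed discs that they bound.

\begin{lemm}\label{l.straight}
Given finitely many disjoint meridians and a transversal in each of their
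strips, there is an orientation preserving homeomorphism $\A\to\C/\Z$, sending
$N$ to the upper end, which maps the meridians to vertical lines and the
transversals to straight segments.
\end{lemm}

\begin{proof}
Map the meridians homeomorphically onto vertical lines, in the same cyclic
order. Map each transversal onto the segment that joins the images of its
endpoints in the corresponding strip. Each strip, with $N$ and $S$ added, is
divided by its transversal into two closed discs. Extend the map over these
discs.
\end{proof}

The index of a fixed point is invariant under conjugacy, so this change of
coordinates does not affect it.

\end{document}
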